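\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Kinetic boundary Harnack estimates up to the incoming boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Weidner proved that the quotient of two solutions of a homogeneous kinetic Fokker--Planck equation with absorbing boundary is $C^{1,1}$ near the grazing set, once the incoming boundary layer is removed. We show that for smooth data nothing has to be removed. This follows from an exact representation: every solution is a combination, with $C^\infty$ coefficients, of two explicit profiles. For bounded measurable coefficients and $C^{1,1}$ domains, we prove that the quotient is bounded in a full neighborhood of the grazing set and H\"older continuous at that set from every direction.
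\end{abstract}

\maketitle

\section{Introduction}

This article compares solutions of the kinetic Fokker--Planck equation
\begin{equation}\label{pde}
Lf:=\partial_tf+v\cdot\nabla_xf-\operatorname{div}_v(A\nabla_vf)-B\cdot\nabla_vf=0,\qquad x\in\Omega\subset\R^n,
\end{equation}
that vanish on the incoming boundary $\gamma_-$. We call them \emph{absorbing solutions}. Here $\gamma_\pm$ and $\gamma_0$ are the parts of $\{x\in\partial\Omega\}$ where $\pm n_x\cdot v>0$ and $n_x\cdot v=0$, and $n_x$ is the outer normal at the boundary point nearest to $x$. Throughout, $0\in\partial\Omega$, the matrix $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and $|B|\le\Lambda$. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $H_r=(-r^2,0]\times(B_{r^3}\cap\Omega)\times B_r$.

Absorbing solutions are in general only $C^{1/2}$ at the grazing set $\gamma_0$, in the kinetic scale. Kim and Weidner \cite[Theorem 1.1]{KWb} showed that quotients behave better. If $A\in C^{1+\eps}$, $B\in C^\eps$ and $f_2>0$, then $f_1/f_2$ is $C^{1,1}$ near $\gamma_0$, outside the incoming layer
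\[
\cR_-=\{d(x)\le-(n_x\cdot v)^3\}.
\]
With source terms they obtain $C^{3/2}$. In $\cR_-$ solutions are exponentially small, and \cite[Section 5]{KWb} exhibits quotients that are unbounded there. Those examples, however, involve either a source term or a solution that blows up at $\gamma_0$. This leaves the question:
\begin{center}
\emph{Does the boundary Harnack principle for \eqref{pde} hold in the incoming layer?}
\end{center}
We show that it does, and we describe the singularity of $f_1/f_2$ to all orders.

\subsection{Main results}
Let $\phi(y,\eta)$ be the positive solution of $\eta\phi_y=\phi_{\eta\eta}$ in $\{y>0\}$ that is homogeneous of degree $\frac12$ under $(y,\eta)\mapsto(r^3y,r\eta)$ and vanishes on $\{y=0,\eta>0\}$; see \eqref{phi}. It is called $\phi_0$ in \cite{KWb}. The function
\[
\Theta:=y\,\phi_\eta/\phi
\]
is homogeneous of degree $2$ and smooth on $\{y\ge0\}\setminus\{(0,0)\}$. In the two theorems, $\|f\|=\|f\|_{L^\infty(H_2)}$.

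\begin{theorem}\label{main}
Let $\Omega$ be smooth and $A,B\in C^\infty(\overline{H_2})$. There are $\rho_1>0$ and a positive $\kappa\in C^\infty(\overline{H_{\rho_1}})$ such that the following holds with $\eta=-n_x\cdot v/\kappa$. Let $f_1,f_2$ be absorbing solutions in $H_2$, with $f_2\ge0$ and $c_0:=f_2(-1,-\rho_1^3n_0,0)>0$.
\begin{itemize}
\item[(i)] There are $p_i,q_i\in C^\infty(\overline{H_{\rho_1}})$, with $C^k$ norms at most $C_k\|f_i\|$ for every $k$, such that
\[
f_i=\big(p_i+q_i\,\Theta(d,\eta)\big)\,\phi(d,\eta)\quad\text{in }H_{\rho_1}.
\]
\item[(ii)] $f_2\ge C^{-1}c_0\,\phi(d,\eta)$ in $H_{\rho_1}$.
\item[(iii)] In the kinetic norm \eqref{norm},
\[
\|f_1/f_2\|_{C^{1,1}(H_{\rho_1})}\le C\,c_0^{-3}\|f_1\|\,\|f_2\|^2 .
\]
Moreover, $f_1/f_2$ is $C^\infty$ up to $\gamma_-$ and $\gamma_+$, and its restriction to $\gamma_0$ is $C^\infty$.
\end{itemize}
The objects $\rho_1,\kappa,C,C_k$ depend only on $n,\Omega,A,B$.
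\end{theorem}

The proof rests on a second result, which needs no regularity of the coefficients.

\begin{theorem}\label{rough}
Let $\Omega$ be of class $C^{1,1}$ and let $A,B$ be measurable. There are $\rho_1,\alpha,C>0$, depending only on $n,\Lambda,\Omega$, such that for $f_1,f_2,c_0$ as above the quotient $u=f_1/f_2$ satisfies
\[
|u|\le C\,c_0^{-1}\|f_1\|\quad\text{in }H_{\rho_1}.
\]
Moreover, with $C'$ depending also on $\|f_2\|/c_0$,
\[
|u(z)-u(\tilde z)|\le C'c_0^{-1}\|f_1\|\,|z-\tilde z|^\alpha\qquad\text{for }z\in H_{\rho_1}\setminus\cR_-,\quad\tilde z\in H_{\rho_1}.
\]
In particular, $u$ has H\"older continuous boundary values on $\gamma_0$, which it also attains from within $\cR_-$.
\end{theorem}

\begin{remark}
We compare these statements with \cite{KWb}.
\begin{itemize}
\item[(a)] For smooth data, Theorem \ref{main}(iii) removes the excluded set from the $C^{1,1}$ estimate of \cite[Theorem 1.1]{KWb}. The exponent is optimal, and part (i) shows that the single function $\Theta$ accounts for the whole lack of smoothness.
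\item[(b)] Whether the Hopf lemma holds in $\cR_-$ for variable coefficients is left open in \cite[Section 4.2]{KWb}. Part (ii) provides such a lemma for smooth coefficients. The normal velocity is replaced by $\eta$, which solves an eikonal equation.
\item[(c)] Theorem \ref{main} assumes more regularity than \cite{KWb}, and its radius depends on $A$. Some additional regularity is unavoidable: by Example \ref{ex2}, for no $\beta<1$ can $\rho_1$ and $C$ in (iii) be controlled through $\|A\|_{C^{2,\beta}}$. Under the hypotheses of \cite{KWb}, what we obtain in $\cR_-$ is Theorem \ref{rough}.
\item[(d)] We do not treat source terms. For them the example in \cite{KWb} shows that boundedness in $\cR_-$ fails.
\end{itemize}
\end{remark}

\subsection{Discussion of the literature}
H\"older continuity of solutions up to the boundary for rough coefficients is due to Silvestre \cite{Sil} and Zhu \cite{Zhu24}. Vanishing of infinite order on $\gamma_-$ was proved in \cite{Sil}, with an exponential upper bound in \cite{Zhu25}. Smoothness away from $\gamma_0$ is proved in \cite{RW}.

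Apart from \cite{KWb}, the closest work is \cite{KWa}. It gives expansions at $\gamma_0$ of order below $\frac72$ and remarks that higher orders would involve further profiles. Its remainders are bounded by powers of the distance to a grazing point, so they cannot be divided by $\phi$ in $\cR_-$.

Several sharp bounds are known for constant diffusion: a boundary Harnack principle for the stationary one-dimensional equation \cite{KWa}, a Hopf lemma in the half-space \cite[Section 4.1]{KWb}, two-sided kernel estimates on an interval \cite{Ram}, and boundary estimates with time decay in the half-space \cite{HLW}. A finite-order decomposition into singular profiles for the one-dimensional equation appears in \cite{DMR}. The boundary Harnack inequalities of \cite{NP,Nys} concern non-characteristic boundaries. We are not aware of an earlier one at a spatial boundary for measurable coefficients.

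\subsection{Strategy of the proof}
Let $\Omega=\{x_n>0\}$. In $\cR_-$, Harnack chains bound $f_2$ from below by a multiple of $v_n^K\exp(-Kv_n^3/x_n)$, where $K$ is large and not sharp. The key observation is that a sharp constant is not needed. In a cylinder of size $r$, a subsolution that vanishes for $v_n\le\eps r$ decays like $\exp(-c\eps r^3/x_n)$. For $v_n\le2\eps r$, the lower bound only loses $\exp(-8K\eps^3r^3/x_n)$. Since $\eps^3\ll\eps$, an inequality $f_1\le Mf_2$ spreads from $\{v_n\le\eps r\}$ to $\{v_n\le2\eps r\}$, at a cost that is summable over dyadic $r$. To start the process we adapt the iteration of De Silva and Savin \cite{DS}. The H\"older estimate also needs a backward Harnack inequality, for which we select a scale as Fabes and Safonov do \cite{FS}.

For Theorem \ref{main} we look for solutions of the form $p\phi+qy\phi_\eta$. A special function and its derivative, evaluated at the solution of an eikonal equation, is the classical ansatz near caustics \cite{Lud}. A dimension count shows that these two terms suffice at every order. The comparison principle behind Theorem \ref{rough}, followed by a barrier argument, then shows that the remainder is flat even after division by $\phi$.

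\subsection{Outline}
Section \ref{s2} collects known facts, and Section \ref{s3} contains the lower bounds. Theorem \ref{rough} is proved in Section \ref{s4} and the Hopf lemma in Section \ref{s5}. Section \ref{s6} completes the proof of Theorem \ref{main} and gives the examples.

\section{Preliminaries}\label{s2}

We write $z=(t,x,v)$, $z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v)$ and $S_rz=(r^2t,r^3x,rv)$. Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$, $Q_r(z_0)=z_0\circ Q_r$ and $H_r(z_0)=Q_r(z_0)\cap\{x\in\Omega\}$. We often use that $Q_s(z)\subset Q_{R+s}$ for $z\in Q_R$.

Let $\operatorname{dist}(z,z_0)=\max\{|t-t_0|^{1/2},|x-x_0-(t-t_0)v_0|^{1/3},|v-v_0|\}$. The norm $\|u\|_{C^{1,1}(D)}$ is the least $N$ such that for each $z_0\in D$ there is $b\in\R^n$ with
\begin{equation}\label{norm}
|u(z_0)|+|b|\le N,\qquad|u(z)-u(z_0)-b\cdot(v-v_0)|\le N\operatorname{dist}(z,z_0)^2\quad(z\in D).
\end{equation}
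It dominates the seminorm of \cite{KWb}. All other H\"older and $C^k$ norms are Euclidean.

A \emph{subsolution} is a bounded function $w$, continuous for $x\in\Omega$, with $\nabla_vw\in L^2_{loc}$ and $Lw\le0$ in distributions. Then $w^+$ is also a subsolution. We call $w$ \emph{absorbing} if $w^+$ tends to $0$ at each point of $\gamma_-$, and $f$ is an absorbing solution if $\pm f$ are absorbing subsolutions. By (K3) and the energy bound in Lemma \ref{strip}, these are exactly the bounded weak solutions with zero influx.

\subsection{Flattening}\label{flat}
Rotate so that $n_0=-e_n$, and let $Y(x)=(x',d(x))$. Near the origin, the map $(x,v)\mapsto(Y(x),DY(x)v)$ is bi-Lipschitz, and it is smooth if $\Omega$ is. It turns \eqref{pde} into an equation of the same form in $\{x_n>0\}$, with coefficients $DY\,A\,DY^T$ and $DY\,B-(D^2d\,v\cdot v)e_n$; compare \cite{Sil,Zhu24}. The new variables $x_n$ and $v_n$ equal $d(x)$ and $-n_x\cdot v$.

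Unless stated otherwise, we therefore take $\Omega=\{x_n>0\}$. Then $\gamma_-=\{x_n=0<v_n\}$ and $\cR_-=\{x_n\le v_n^3\}$. We put $\rho(z)=\max\{x_n^{1/3},|v_n|\}$ and call $(t,x',0,v',0)\in\gamma_0$ the \emph{projection} of $z$. The setting is invariant under $z\mapsto\zeta\circ S_rz$ for $\zeta\in\gamma_0$ and $r\le1$. When the coefficients are only measurable, constants depend on $n,\Lambda$ and on the parameters indicated.

\subsection{Regularity estimates}
We use the following known results.
\begin{itemize}
\item[(K1)] A subsolution $w\ge0$ in $Q_1$ satisfies $\sup_{Q_{1/2}}w\le C\|w\|_{L^2(Q_1)}$ \cite{GIMV,GM}.
\item[(K2)] There are $\tau_0,\delta_0\in(0,1)$ such that a solution $f\ge0$ in $Q_1$ satisfies $f(-\tau_0,x,v)\le Cf(0)$ for $|x|,|v|\le\delta_0$ \cite{GIMV,GM}.
\item[(K3)] A weak solution in $H_1$ with zero influx satisfies $\|f\|_{C^{\alpha_0}(\overline{H_{1/2}})}\le C\|f\|_{L^\infty(H_1)}$ for some $\alpha_0\in(0,\frac12)$ \cite{Sil,Zhu24}.
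\item[(K4)] If $A,B$ are smooth and $Lf=F$ in $Q_1$, then for each $k$ there is $k'$ with $\|f\|_{C^k(Q_{1/2})}\le C(\|f\|_{L^\infty(Q_1)}+\|F\|_{C^{k'}(Q_1)})$. Here $C$ depends on $k$ and on the $C^{k'}$ norms of $A,B$ \cite[Lemma 2.23]{RW}.
\item[(K5)] Let $\Omega'$ be smooth and bounded. For bounded, compactly supported $F$ and initial data, the problem $Lf=F$ in $(t_0,t_1)\times\Omega'\times\R^n$ with zero influx has a unique bounded weak solution. It obeys the energy estimate and the maximum principle \cite[Theorem 1.1 and Section 2]{Zhu24}.
\end{itemize}

The extension by zero in the next lemma is the device used in \cite{Sil}.

\begin{lemma}\label{strip}
Let $w\ge0$ be an absorbing subsolution in $H_r(z_0)$, where $r\le1$. Its extension by zero is a subsolution in $Q_r(z_0)$. If $w=0$ for $x_n\ge\delta r^3$, then
\[
\sup_{H_{r/2}(z_0)}w\le C\delta^{1/2}\sup_{H_r(z_0)}w.
\]
\end{lemma}
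\begin{proof}
Let $\chi_s=\chi(x_n/s)$, where $\chi$ increases from $0$ to $1$ on $[1,2]$. Then $L(\chi_sw)\le v_n^+\chi_s'w$, and the right side tends to $0$ in $L^1_{loc}$ as $s\to0$. The energy inequality bounds $\nabla_v(\chi_sw)$ in $L^2_{loc}$, so we may pass to the limit. The estimate follows from (K1), because $\{0<x_n<\delta r^3\}$ fills at most a fraction $C\delta$ of $Q_r(z_0)$.
\end{proof}

\begin{lemma}\label{decay}
If $w\ge0$ and $Lw\le-\lambda w$ in $Q_r(z_0)$, with $r\le1$ and $\lambda>0$, then
\[
\sup_{Q_{r/2}(z_0)}w\le Ce^{-cr\sqrt\lambda}\sup_{Q_r(z_0)}w.
\]
\end{lemma}
\begin{proof}
Let $r=1$ and $z_0=0$. If $Q_{2s}(z)\subset Q_1$, the energy inequality gives $\lambda\int_{Q_s(z)}w^2\le Cs^{-2}\int_{Q_{2s}(z)}w^2$. Take $s=C_1\lambda^{-1/2}$ with $C_1$ large. Then (K1) yields $\sup_{Q_R}w\le\frac12\sup_{Q_{R+2s}}w$ whenever $R+2s\le1$. Iterate this $\lfloor1/(4s)\rfloor$ times.
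\end{proof}

The next fact is contained in \cite{RW}. We include a short proof.

\begin{lemma}\label{away}
Let $A,B$ be smooth and let $f$ be an absorbing solution on an open time interval. Away from $\gamma_0$, all derivatives of $f$ are locally bounded up to $\{x_n=0\}$ by $C\|f\|_{L^\infty}$, and they vanish on $\gamma_-$.
\end{lemma}
\begin{proof}
Near $\gamma_-$, the proof of Lemma \ref{strip} shows that the extension of $f$ by zero is a solution, so (K4) applies. Near $\gamma_+$, put $\tilde t=-x_n$, $\tilde x=(x',t)$ and $\tilde v=(v',1)/|v_n|$. Then $|v_n|^{-1}(\partial_t+v\cdot\nabla_x)=\partial_{\tilde t}+\tilde v\cdot\nabla_{\tilde x}$. Hence $f$ solves an equation of the form \eqref{pde} in $\{\tilde t<0\}$, and (K4) applies uniformly up to $\tilde t=0$.
\end{proof}

\section{Propagation of positivity}\label{s3}

\begin{lemma}\label{chain}
Let $z(s)=(s,X(s),X'(s))$ for $s\in[s_0,s_1]$, where $|X''|\le1/\ell$ and $\ell^2\le\min\{1,s_1-s_0\}$. If $f\ge0$ is a solution in a set containing every $Q_\ell(z(s))$, then
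\[
f(z(s_0))\le e^{C(s_1-s_0)/\ell^2}f(z(s_1)).
\]
\end{lemma}
\begin{proof}
Divide $[s_0,s_1]$ into $\lceil(s_1-s_0)/(\tau_0\delta_0^2\ell^2)\rceil$ intervals of equal length $\tau_0r^2$, so that $r\le\delta_0\ell$. We have $z(s-\tau_0r^2)=z(s)\circ S_r(-\tau_0,x,v)$ with $|x|,|v|\le r/\ell\le\delta_0$. Apply (K2) on each interval.
\end{proof}

\begin{lemma}\label{connect}
For each $R\ge2$ there is $R'\ge2R$ with the following property. Let $\zeta\in\gamma_0$, $R'r\le1$, $\delta\in(0,1]$, and let $f\ge0$ be a solution in $H_{R'r}(\zeta)$. If $z_0,z_1\in\overline{H_{Rr}(\zeta)}\cap\{x_n\ge\delta r^3\}$ and $t_1-t_0\ge r^2$, then $f(z_0)\le C(R,\delta)f(z_1)$.
\end{lemma}
\begin{proof}
Let $r=1$ and $\zeta=0$. Starting at $z_0$, brake uniformly to rest in time $\delta/(4R)$. End by accelerating uniformly from rest to $z_1$ in the same time. Each of these phases moves $x$ by at most $\delta/8$. In the remaining time, which exceeds $\frac12$, join the two rest positions along a segment, with speed and acceleration at most $CR^3$. The path stays in $\{x_n\ge\delta/2\}$ and in a cylinder that depends only on $R$. Lemma \ref{chain} applies with a small $\ell=\ell(R,\delta)$.
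\end{proof}

Fix $r_0=1/(2R')$, where $R'$ corresponds to $R=2$, and let $r_1=r_0/16$. Define
\[
P_r(\zeta)=\zeta\circ(-4r^2,r^3e_n,0),\qquad P_r=P_r(0),\qquad P_*=P_{r_0}.
\]
Let $f\ge0$ be a solution in $H_1$, $\zeta\in\gamma_0\cap Q_{1/2}$ and $r\le r_0$. Lemma \ref{connect} gives
\begin{equation}\label{pos1}
f\ge c_\delta f(P_r(\zeta))\quad\text{in }\overline{H_r(\zeta)}\cap\{x_n\ge\delta r^3\}.
\end{equation}
This applies at $P_s(\zeta)$ for $r/4\le s\le r/2$. By iteration, there is $K\ge1$ with
\begin{equation}\label{pos2}
f(P_s(\zeta))\ge c(s/r)^Kf(P_r(\zeta))\quad\text{for }s\le r/2.
\end{equation}

\begin{proposition}\label{lower}
After enlarging $K$, every solution $f\ge0$ in $H_1$ satisfies
\[
f\ge c\,f(P_*)\,\Gamma_K\quad\text{in }H_{r_1},\qquad\text{where }\Gamma_K:=\rho^K\exp\big(-K(v_n^+)^3/x_n\big).
\]
\end{proposition}
\begin{proof}
We may assume $f(P_*)=1$. For $\zeta\in\gamma_0\cap Q_{r_0/2}$ we have $P_{r_0/4}(\zeta)\in\overline{H_{r_0}}$. So \eqref{pos1} and \eqref{pos2} give
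\begin{equation}\label{pos3}
f\ge c_\delta s^K\quad\text{in }\overline{H_s(\zeta)}\cap\{x_n\ge\delta s^3\},\qquad s\le r_0/8.
\end{equation}
Let $z\in H_{r_1}$ have projection $\zeta$, and write $\rho=\rho(z)$. If $x_n=\rho^3$, the claim follows from \eqref{pos3}.

Suppose $v_n=-\rho$. Then $Q_{\rho/2}(z)$ lies in $Q_{2\rho}(\zeta)$ and does not meet $\gamma_-$. By \eqref{pos3}, $f\ge m:=c_\delta'\rho^K$ on the part of $Q_{\rho/2}(z)$ at height at least $\delta(\rho/2)^3$. Lemma \ref{strip}, applied to $(m-f)^+$, gives $f(z)\ge m/2$ for a fixed small $\delta$.

Suppose $v_n=\rho$, and let $N=v_n^3/x_n\ge1$. Follow backwards from $z$, for the time $x_n/v_n$, the path with constant acceleration $(v_n^2/x_n)e_n$. It starts at a point $\hat z\in H_{2r_1}$ with $\hat v_n=0$ and $\hat x_n=x_n/2$. Take $\ell=x_n/(4v_n^2)$. Then $x_n/v_n=16N\ell^2$ and $\ell^2v_n+\ell^3<x_n/2$, so Lemma \ref{chain} applies. Together with \eqref{pos3} it gives
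\[
f(z)\ge e^{-CN}f(\hat z)\ge ce^{-CN}N^{-K/3}\rho^K\ge c\rho^Ke^{-C'N}.\qedhere
\]
\end{proof}

\section{Boundary Harnack estimates for rough coefficients}\label{s4}

\subsection{Comparison in the incoming layer}

\begin{proposition}\label{compare}
Let $K\ge1$. In $H_1$, let $f\le1$ be an absorbing subsolution and let $g\ge\Gamma_K$ be a supersolution. Then $f\le Cg$ in $H_\theta$, where $C$ and $\theta>0$ depend only on $n,\Lambda,K$.
\end{proposition}
\begin{proof}
Let $s_k=2^{-k}$.

\textbf{Step 1.} Fix $\zeta\in\gamma_0\cap Q_{1/2}$. We construct numbers $N_k$, starting from $N_1=0$, such that
\[
f-N_kg\le(2s_k)^{K+1}\quad\text{in }H_{s_k}(\zeta).
\]
On $H_{s_k}(\zeta)\cap\{x_n\ge\delta s_k^3\}$ we have $g\ge c_\delta s_k^K$. So $(f-N_{k+1}g)^+$ vanishes there if $N_{k+1}=N_k+2^{K+1}s_k/c_\delta$. Lemma \ref{strip} closes the induction, provided $C\delta^{1/2}\le2^{-K-1}$. The sequence $N_k$ is bounded, and $\rho^{K+1}\le e^Kg$ outside $\cR_-$. Taking for $\zeta$ the projection of a given point, we find $M$ with
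\begin{equation}\label{step1}
f\le Mg+C\rho^{K+1}\ \text{ in }H_{1/4},\qquad f\le Mg\ \text{ in }H_{1/4}\setminus\cR_-.
\end{equation}

\textbf{Step 2.} Let $\eps\in(0,\frac18)$ and $C_1$ be chosen below, and let $\sigma>0$. For $k\ge3$ consider the statement
\[
(\mathrm S_k)\qquad f\le\sigma+(M+C_1s_k)g\quad\text{in }H_{1/4-s_k}\cap\{v_n\le\eps s_k\}.
\]
Since $\rho=v_n$ in $\cR_-$, \eqref{step1} implies $(\mathrm S_k)$ for all large $k$. We show that $(\mathrm S_k)$ implies $(\mathrm S_{k-1})$ for $k\ge4$.

Write $r=s_k$. Let $z\in H_{1/4-2r}$ satisfy $\eps r<v_n\le2\eps r$. By \eqref{step1} we may assume $z\in\cR_-$. If $\zeta$ is the projection of $z$, then $z\in H_{r/2}(\zeta)$ and $H_r(\zeta)\subset H_{1/4-r}$. In $H_r(\zeta)$, the absorbing subsolution
\[
w=\big(f-\sigma-(M+C_1r)g\big)^+
\]
is at most $Cr^{K+1}$ by \eqref{step1}. By $(\mathrm S_k)$ it vanishes where the normal velocity is at most $\eps r$. Extend it by zero. For every $\lambda>0$,
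\[
L(e^{-\lambda x_n}w)\le-\lambda v_ne^{-\lambda x_n}w\le-\lambda\eps r\,e^{-\lambda x_n}w\quad\text{in }Q_r(\zeta).
\]
Lemma \ref{decay} gives $w(z)\le Cr^{K+1}\exp(\lambda x_n-c\sqrt{\lambda\eps r^3})$. We optimize in $\lambda$ and compare with the lower bound for $g$:
\[
w(z)\le Cr^{K+1}\exp\Big(-\frac{c^2\eps r^3}{4x_n}\Big),\qquad g(z)\ge(\eps r)^K\exp\Big(-\frac{8K\eps^3r^3}{x_n}\Big).
\]
Here $c,C$ do not depend on $\eps,C_1,\sigma$. Choose $\eps$ with $32K\eps^2\le c^2$, and then $C_1=C\eps^{-K}$. We get $w(z)\le C_1rg(z)$, which proves $(\mathrm S_{k-1})$.

Thus $(\mathrm S_3)$ holds for every $\sigma>0$. The claim follows with $\theta=\eps/8$.
\end{proof}

We combine Propositions \ref{lower} and \ref{compare} and rescale.

\begin{corollary}\label{bh}
There is $\theta\in(0,r_1]$ with the following property. Let $\zeta\in\gamma_0$ and $r\le1$. In $H_r(\zeta)$, let $w$ be an absorbing subsolution and let $f\ge0$ be a solution. Then
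\[
f(\zeta\circ S_rP_*)\,w\le C\Big(\sup_{H_r(\zeta)}w^+\Big)f\quad\text{in }H_{\theta r}(\zeta).
\]
\end{corollary}

\subsection{A backward Harnack inequality}

\begin{lemma}\label{back}
Let $f\ge0$ be an absorbing solution in $H_1$, and let $m(r)=\sup_{H_r}f$. With $K$ from Proposition \ref{lower},
\[
m(r)\le Cf(S_rP_*)+Cr^{K+1}m(1)\quad\text{for }r\le1.
\]
\end{lemma}
\begin{proof}
Assume $m(r)>0$. Choose $h\in[r,1]$ at which $h^{-K-1}m(h)$ is at least half of its supremum over $[r,1]$. Then
\begin{equation}\label{scale}
m(s)\le2(s/h)^{K+1}m(h)\quad\text{for }r\le s\le1.
\end{equation}
Let $R\ge4$ be fixed below. Let $R'\ge4R$ correspond to $2R$ in Lemma \ref{connect}, and put $h_0=\min\{r_0,1/R'\}$. If $h\ge h_0$, the claim follows from \eqref{scale} with $s=r$.

Let $h<h_0$ and normalize $m(h)=1$. By \eqref{scale} and (K3) in $H_{4Rh}$, there is $\delta=\delta(R)$ such that increasing $x_n$ by $\delta h^3$ changes $f$ by at most $\frac14$ on $H_{Rh}$. Lemma \ref{connect} then gives
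\[
f\le b:=\tfrac14+C_Rf(P_h)\quad\text{in }H_{Rh}\cap\{t\le-5h^2\}.
\]
The function $w=e^{-t/h^2}(f-b)^+$, extended by zero, satisfies $Lw\le-h^{-2}w$ and $w\le2e^5R^{K+1}$ in $Q_{Rh}$. By Lemma \ref{decay},
\[
1-b\le\sup_{H_h}w\le CR^{K+1}e^{-cR}\le\tfrac14
\]
for a fixed large $R$. Hence $m(h)\le Cf(P_h)$. Since $S_rP_*=P_{r_0r}$, \eqref{scale} and \eqref{pos2} give $m(r)\le C(r/h)^Kf(P_h)\le Cf(S_rP_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
After flattening, the solutions are defined in $(-4,0]\times(B_{R^3}\cap\{x_n>0\})\times B_R$ for some $R=R(\Omega)\le1$. For small $\rho_1$ the reference point becomes $(-1,\rho_1^3e_n,0)$. Join it to $S_RP_*$ by moving along the $x_n$-axis. Lemma \ref{chain} gives
\begin{equation}\label{ref}
f_2(S_RP_*)\ge c(\rho_1)\,c_0.
\end{equation}
After rescaling, it therefore suffices to prove the estimates in $H_{\theta/2}$ for solutions in the flat cylinder $H_1$ with $|f_1|\le1$, $f_2(P_*)=1$ and $f_2\le M$. Corollary \ref{bh}, applied to $\pm f_1$, gives $|u|\le C$ in $H_\theta$.

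Let $\zeta\in\gamma_0\cap Q_{\theta/2}$, $r\le\theta/2$ and $P=\zeta\circ S_rP_*$. Proposition \ref{lower} gives $f_2(P)\ge cr^K$. So Lemma \ref{back} yields $\sup_{H_r(\zeta)}f_2\le Cf_2(P)$ if also $r\le1/M$. Let $u_-$ and $u_+$ be the infimum and supremum of $u$ in $H_r(\zeta)$. One of the nonnegative solutions $f_1-u_-f_2$ and $u_+f_2-f_1$, call it $g$, satisfies $g(P)\ge\frac12(u_+-u_-)f_2(P)$. Corollary \ref{bh} with $w=f_2$ gives $g\ge c(u_+-u_-)f_2$ in $H_{\theta r}(\zeta)$. The oscillation of $u$ thus decreases by a fixed factor. By iteration,
\begin{equation}\label{osc}
\operatorname{osc}_{H_r(\zeta)}u\le C(Mr)^\beta\qquad\text{for some }\beta=\beta(n,\Lambda)>0.
\end{equation}

Now let $z\notin\cR_-$, let $e=|z-\tilde z|$ be small, and put $\sigma=\alpha_0/(2K)<\frac13$. If $\rho(z)\le e^\sigma$, both points lie in $H_{Ce^\sigma}(\zeta)$, where $\zeta$ is the projection of the later one, and \eqref{osc} applies. Otherwise $f_2(z)\ge ce^{\alpha_0/2}$ by Proposition \ref{lower}, and (K3) gives
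\[
|u(\tilde z)-u(z)|=\frac{|f_1(\tilde z)-f_1(z)-u(\tilde z)(f_2(\tilde z)-f_2(z))|}{f_2(z)}\le CMe^{\alpha_0/2}.\qedhere
\]
\end{proof}

\section{Hopf lemma in the incoming layer}\label{s5}

From now on $A$ and $B$ are smooth, and constants may depend on their derivatives. We first continue solutions past $t=0$. Extend the coefficients smoothly, solve (K5) for $t>0$ with a cut-off of $f(0,\cdot)$ as initial datum, and glue the result to $f$. After rescaling we may thus assume that
\begin{equation}\label{setting}
f\text{ is an absorbing solution in }(-1,1)\times(B_1\cap\{x_n>0\})\times B_1,\qquad|f|\le1.
\end{equation}
All bounds below are uniform over such $f$.

\subsection{The model profile}
Let $\cK=\eta\partial_y-\partial_\eta^2$. With Tricomi's function $U$, the profile is (see \cite{KWa,KWb})
\begin{equation}\label{phi}
\phi=\begin{cases}y^{1/6}U(-\frac16,\frac23,-\frac{\eta^3}{9y}),&\eta<0,\\[2pt]
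\frac16y^{1/6}e^{-\eta^3/(9y)}U(\frac56,\frac23,\frac{\eta^3}{9y}),&\eta\ge0.\end{cases}
\end{equation}
It solves $\cK\phi=0$, is smooth on $\{y\ge0\}$ away from the origin, and is positive off $\overline{\gamma_-}$. Recall that
\[
U(\tfrac56,\tfrac23,\lambda)=\frac{\lambda^{-5/6}}{\Gamma(5/6)}\int_0^\infty e^{-s}s^{-1/6}(1+s/\lambda)^{-7/6}\,ds,
\]
and that this function decreases in $\lambda$. So for $\eta>0$ we have $\phi_\eta<0$, and $\phi$ equals $y\eta^{-5/2}e^{-\eta^3/(9y)}$ times a smooth positive function of $y/\eta^3\in[0,\infty)$. Consequently $\Theta$ is smooth away from the origin, and
\begin{equation}\label{theta}
\Theta\le0\ \text{ for }\eta>0,\qquad\Theta=-\eta^2/3\ \text{ on }\gamma_-,\qquad\Theta=0\ \text{ on }\gamma_+.
\end{equation}
Homogeneity and the equation give
\begin{equation}\label{ident}
y\phi_y=\tfrac16\phi-\tfrac13\eta\phi_\eta,\qquad y\phi_{\eta\eta}=\tfrac16\eta\phi-\tfrac13\eta^2\phi_\eta,\qquad\cK(y\phi_\eta)=\tfrac43\eta\phi_\eta-\tfrac16\phi.
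\end{equation}

\subsection{Normal coordinates}

\begin{lemma}\label{eik}
Let $a=A|_{x_n=0}$. Near the origin there is a smooth change of variables $v\mapsto(\nu,\eta)\in\R^{n-1}\times\R$, depending smoothly on $(t,x')$, with the following properties. We have $\nu=v'$ on $\{v_n=0\}$, and $v_n=\kappa\eta$ with $\kappa$ smooth and positive. For $v_n\ge0$,
\begin{equation}\label{eikonal}
a\nabla_v\eta\cdot\nabla_v\eta=\kappa,\qquad a\nabla_v\eta\cdot\nabla_v\nu_j=0.
\end{equation}
\end{lemma}
\begin{proof}
We suppress the parameters $(t,x')$. Let $(V,\Pi)(\nu,\tau)$ solve
\[
\dot V=2a(V)\Pi,\qquad\dot\Pi=e_n-(\nabla_va)(V)\Pi\cdot\Pi,\qquad V(0)=(\nu,0),\quad\Pi(0)=0.
\]
The Hamiltonian $\mathsf H=a(V)\Pi\cdot\Pi-V_n$ vanishes along these curves. By uniqueness, $V$ is even in $\tau$. Whitney's theorem on even functions gives $V=\mathcal V(\nu,\tau^2)$ with $\mathcal V(\nu,s)$ smooth near the origin, and $\partial_s\mathcal V(\nu,0)=ae_n$. Hence $\mathcal V$ is a local diffeomorphism, and $\mathcal V_n=s\,b(\nu,s)$ with $b>0$ smooth.

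Put $D=\int_0^\tau\Pi\cdot\dot V=2\int_0^\tau V_n$. Since $\partial_\tau(\partial_\nu D-\Pi\cdot\partial_\nu V)=\partial_\nu\mathsf H=0$, we have $dD=\Pi\cdot dV$. So for $\tau>0$ we get $\nabla_vD=\Pi$ and $a\nabla_vD\cdot\nabla_vD=v_n$. Moreover $a\nabla_vD=\dot V/2$ is tangent to the curves on which $\nu$ is constant. The function
\[
\eta=s\Big(3\int_0^1\sigma^2b(\nu,\sigma^2s)\,d\sigma\Big)^{2/3}
\]
is smooth, and $D=\frac23\eta^{3/2}$ for $\tau\ge0$. This gives \eqref{eikonal}.
\end{proof}

Write $y=x_n$ and $\xi=(t,x',\nu)$, and let $\cU_s=\{|\xi|\le s,\ 0\le y\le s^3,\ |\eta|\le s\}$. Fix a small $s_*$ such that the coordinates are defined near $\cU:=\cU_{s_*}$. In these coordinates we use $\rho=\max\{y^{1/3},|\eta|\}$, which is comparable to the earlier $\rho$. By \eqref{eikonal},
\begin{equation}\label{nf}
\cL:=\kappa^{-1}L=\cK+b\,\partial_\eta+\mathcal T+y\,\mathcal E+\mathcal F .
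\end{equation}
All coefficients are smooth. The operators $\mathcal T,\mathcal E,\mathcal F$ have order at most two; $\mathcal T$ acts in $\xi$, while $\mathcal E$ and $\mathcal F$ act in $(\nu,\eta)$. The coefficients of $\mathcal F$ vanish for $\eta\ge0$.

Let $e$ be the coefficient of $\partial_\eta^2$ in $\mathcal E$, and define
\[
b_0=(b-\tfrac13\eta^2e)|_{y=0},\qquad\Phi=\phi(y,\eta)\exp\Big(\frac12\int_0^\eta b_0(\xi,s)\,ds\Big).
\]
By \eqref{ident}, for $\eta\ge0$ the terms of $\phi^{-1}\cL(u\phi)$ with unbounded coefficients add up to $(\Theta/y)(b_0u-2u_\eta)$. The exponential factor removes the first of them. Thus, for $\eta\ge0$,
\begin{equation}\label{conj}
\cD u:=\Phi^{-1}\cL(u\Phi)=\eta u_y-\frac{2\Theta}{y}u_\eta+\mathcal G_1u+\Theta\,\mathcal G_2u,
\end{equation}
where $\mathcal G_1,\mathcal G_2$ are differential operators in $(\xi,\eta)$ with coefficients smooth on $\cU$. For $\eta<0$ there is the additional term $\Phi^{-1}\mathcal F(u\Phi)$. It is bounded when $u=1$, since the coefficients of $\mathcal F$ are flat at $\eta=0$. Therefore $|L\Phi|\le C_0\Phi$ in $\cU$.

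\begin{proposition}\label{hopf}
There is $s_0\in(0,s_*)$ such that $|f|\le C\Phi$ in $\cU_{s_0}$. If $f\ge0$, then also $f\ge cf(P_*)\Phi$ in $\cU_{s_0}\cap\{t\le0\}$. The radius $s_0$ depends only on $n,\Lambda,s_*$ and the bi-Lipschitz constant of the coordinates.
\end{proposition}
\begin{proof}
The function $e^{C_0t}\Phi$ is a supersolution. It is bounded below by $c\rho^{1/2}\exp(-(\eta^+)^3/y)$, hence by $c\Gamma_K$ for some $K$ depending only on $\inf\kappa$. Apply Proposition \ref{compare} to $\pm f$ in a small cylinder $H_r(\zeta)\subset\cU$ with $\zeta=(\theta^2r^2/2,0,0)$. This gives the upper bound. For the lower bound, apply Corollary \ref{bh} in $H_r$ to the absorbing subsolution $e^{-C_0t}\Phi$, and use $f(S_rP_*)\ge cf(P_*)$ from \eqref{pos2}.
\end{proof}

\section{Higher order boundary Harnack estimates}\label{s6}

\subsection{Auxiliary results}
Let $\cA^\mu$ be the class of functions $W\in C^\infty(\cU\setminus\gamma_0)$ such that
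\[
|\partial_\xi^i\partial_y^j\partial_\eta^kW|\le C_{i,j,k,\eps}\,\rho^{\mu-3j-k-\eps}\qquad\text{for all }i,j,k\text{ and all }\eps>0.
\]
The intersection $\cA^\infty$ of these classes consists of the smooth functions on $\cU$ that are flat on $\gamma_0$. By \eqref{nf},
\begin{equation}\label{gain}
(\cL-\cK)\cA^\mu\subset\cA^{\mu-1}.
\end{equation}
For any $\mu_0\in\R$ we also have
\begin{equation}\label{interp}
W\in\cA^{\mu_0}\ \text{ and }\ |W|\le C_\eps\rho^{\mu-\eps}\text{ for all }\eps>0\quad\Longrightarrow\quad W\in\cA^\mu.
\end{equation}
To see this, apply $\|\cdot\|_{C^k}\le C\|\cdot\|_{C^0}^{1-k/N}\|\cdot\|_{C^N}^{k/N}$, with $N$ large, to $W(\xi,r^3y,r\eta)$ on $\{\frac12\le\rho\le1\}$.

\begin{lemma}\label{conormal}
The solution $f$ belongs to $\cA^{\alpha_0}$.
\end{lemma}
\begin{proof}
We work in the variables $(t,x,v)$. Norms are local, up to $\{x_n=0\}$, on sets that shrink slightly at each step. Let $T=\partial_t+v\cdot\nabla_x$. For a coordinate vector $\mathbf e$ in the variables $(t,x',v')$, put $\Delta_hw(z)=w((h\mathbf e)\circ z)-w(z)$. This operator commutes with $T$ and $\nabla_v$ and preserves the boundary condition.

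\textbf{Step 1.} Let $w$ be bounded, smooth in $\{x_n>0\}$ and supported in a fixed bounded set, with $\|w\|_{L^2H^1_v}+\|Tw\|_{L^2H^{-1}_v}\le1$. We claim that $\|\Delta_hw\|_{L^2}\le C|h|^\sigma$ for some $\sigma\in(0,1)$.

Pairing $Tw$ with $v_n\min\{x_n,\delta\}w$ gives $\int_{\{x_n<\delta\}}v_n^2w^2\le C\delta$. The Sobolev inequality in $v_n$ gives $\int_{\{|v_n|<\eps\}}w^2\le C\eps$. With $\eps=\delta^{1/3}$ we obtain $\int_{\{x_n<\delta\}}w^2\le C\delta^{1/3}$. H\"ormander's inequality \cite[Section 3]{Hor} states that, for some $s\in(0,1)$ and all test functions $g$ supported in a fixed compact set,
\[
\|g\|_{H^s}\le C\big(\|g\|_{L^2H^1_v}+\|Tg\|_{L^2H^{-1}_v}\big).
\]
For $g=\chi(x_n/\delta)w$, with $\chi$ as in Lemma \ref{strip}, the right side is at most $C/\delta$. Hence $\|\Delta_hw\|_{L^2}\le C(\delta^{1/6}+|h|^s/\delta)$. Take $\delta=|h|^{s/2}$.

\textbf{Step 2.} The function $\Delta_h^kf$ vanishes on $\gamma_-$. It solves \eqref{pde} with translated coefficients and a right side $F+\operatorname{div}_vG$, where
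\[
|F|+|G|\le C\sum_{j<k}|h|^{k-j}|\nabla_v\Delta_h^jf|.
\]
Using the energy estimate and Step 1 alternately, we get $\|\Delta^k_hf\|_{L^2H^1_v}\le C_k|h|^{k\sigma}$ for all $k$. The characterization of Besov spaces by higher differences now gives $Z^kf\in L^2$ for all $k$, where $Z$ is any of $\partial_t$, $\partial_{x_j}$, $\partial_{v_j}+t\partial_{x_j}$ with $j<n$. The operator $\sum_ZZ^{2k}$ is elliptic in $(t,x',v')$. So all derivatives of $f$ in these variables lie in $L^2$.

\textbf{Step 3.} Consider $f_r=f(t,x',r^3x_n,v',rv_n)$ on $\{\frac12\le\rho\le1\}$, which we cover by finitely many rectangular boxes. By Step 2, its derivatives in $(t,x',v')$ are $O(r^{-2})$ in $L^2$. Its derivatives in $(x_n,v_n)$ are $O(1)$, by Lemma \ref{away} applied to $f(\zeta\circ S_r\,\cdot)$ with $\zeta\in\gamma_0$. On a box, pure derivatives control mixed ones in $L^2$. Thus $\|f_r\|_{C^k}\le C_kr^{-2}$ for all $k$. These bounds survive the change of variables, because $v_n=\kappa\eta$. So $f\in\cA^{-2}$. Finally, $|f|\le C\rho^{\alpha_0}$ by (K3), and \eqref{interp} applies.
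\end{proof}

\subsection{The one-dimensional problem}
Consider the functions $p\phi+qy\phi_\eta$, where $p,q$ are polynomials in $(y,\eta)$. Let $\cM_k$ be the space of those that are homogeneous of degree $k+\frac12$. Define $\cN_k$ in the same way from the functions $p\phi+q\phi_\eta$. By \eqref{ident}, $\cK$ maps $\cM_k$ to $\cN_{k-2}$.

The function $(\phi_\eta/\phi)(1,\eta)$ behaves like $-\eta^2/3$ at $+\infty$ and like $1/(2\eta)$ at $-\infty$. It is therefore not rational, so $\phi$ and $\phi_\eta$ are independent over the polynomials. Let $n_k$ be the number of monomials $y^i\eta^j$ with $3i+j=k$. For $k\ge0$ we get
\begin{equation}\label{count}
\dim\cM_k-\dim\cN_{k-2}=(n_k+n_{k-2})-(n_{k-2}+n_{k-1})=\begin{cases}1&\text{if }3\mid k,\\0&\text{otherwise.}\end{cases}
\end{equation}

Write $\mathrm H_r=(0,r^3)\times(-r,r)$. Up to normalization, the functions $\phi_j$ below are the homogeneous solutions computed in \cite{KWa}, where a boundary Harnack principle is likewise the starting point for a classification.

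\begin{lemma}\label{oned}
There are $\phi_j\in\cM_{3j}$ with $\phi_0=\phi$, $\cK\phi_j=0$ and $\partial_y\phi_{j+1}=\phi_j$ such that the following holds. If $g$ is an absorbing solution of $\cK g=0$ in $\mathrm H_1$ with $|g|\le1$, then for each $J\ge0$ there are numbers $c_j$ with
\begin{equation}\label{EJ}
\Big|g-\sum_{j<J}c_j\phi_j\Big|\le C_J\rho^{3J},\qquad|c_j|\le C_J.
\end{equation}
Moreover, $\cK:\cM_k\to\cN_{k-2}$ is onto for every $k\ge0$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} By \eqref{osc} with $f_2=\phi$, there is $c_0$ with $|c_0|\le C$ such that $R=g-c_0\phi$ is $o(\phi)$ as $\rho\to0$. We claim that $|R_y|\le C$ in $\mathrm H_{1/2}$.

Let $\Delta R=R(y+\delta,\eta)-R(y,\eta)$, fix $\eps\in(0,1)$, and put $Z=\pm\Delta R-\eps\Delta\phi$. By Lemma \ref{away}, $Z\le C\delta$ on the sides $y=\frac18$ and $\eta=\pm\frac12$. On $\{y=0,\ 0\le\eta\le\frac12\}$ we have $Z=\pm R(\delta,\eta)-\eps\phi(\delta,\eta)$. For small $\delta$ this is nonpositive when $\eta$ is below some $\eta_\eps>0$. For $\eta\ge\eta_\eps$ it is uniformly $o(\delta)$, since $R$ and $\phi$ are flat on $\gamma_-$.

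For $\sigma>0$ we have $\cK(Z+\sigma\eta^2)<0$. So $Z+\sigma\eta^2$ has no maximum in the interior, nor on $\gamma_+$, where a maximum would force $\eta Z_y\ge0$. Hence $Z\le C\delta$ in $\mathrm H_{1/2}$ for small $\delta$. Divide by $\delta$, let $\delta\to0$, and then let $\eps\to0$.

\textbf{Step 2.} The bound \eqref{EJ} is trivial for $J=0$. Assume it for some $J$. If $J\ge1$, \eqref{count} provides a nonzero $\phi_J\in\cM_{3J}$ with $\cK\phi_J=0$. Then $\partial_y\phi_J$ is an absorbing solution of degree $3J-\frac52$, so by \eqref{EJ} it is a multiple of $\phi_{J-1}$. It is not zero, since otherwise $\phi_J$ would be an affine function of $\eta$ vanishing on $\gamma_-$. We normalize it to equal $\phi_{J-1}$.

By Step 1 and Lemma \ref{away}, $R_y$ is an absorbing solution in $\mathrm H_{1/2}$. Applying \eqref{EJ} to it, we find $c_1,\dots,c_J$ such that $\tilde g=g-\sum_{j\le J}c_j\phi_j$ satisfies $|\tilde g_y|\le C\rho^{3J}$. Integration in $y$ gives $|\tilde g|\le C\rho^{3J+3}$ for $\eta>0$. Also $|\tilde g_{\eta\eta}|=|\eta\tilde g_y|\le C\rho^{3J+1}$. Linear extrapolation from the velocities $\rho/2$ and $\rho$ therefore gives the same bound for $\eta\le0$. This proves \eqref{EJ} for $J+1$.

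\textbf{Step 3.} By \eqref{EJ}, the kernel of $\cK$ in $\cM_k$ is spanned by $\phi_{k/3}$ if $3\mid k$, and is trivial otherwise. Surjectivity follows from \eqref{count}.
\end{proof}

\begin{lemma}\label{inhom}
Let $\mu_0>0$ and $\mu>1$. If $W\in\cA^{\mu_0}$ vanishes on $\gamma_-$ and $\cK W\in\cA^{\mu-2}$, then there are smooth functions $c_j(\xi)$ with
\[
W-\sum_{3j+1/2<\mu}c_j(\xi)\phi_j\in\cA^\mu.
\]
\end{lemma}
\begin{proof}
Let the sum run over $j<J$. Fix $\lambda<\mu$ with $\lambda>\max\{1,3J-\frac52\}$. We first freeze $\xi$, rescale to $\mathrm H_1$, and normalize
\begin{equation}\label{nrm}
\|W\|_{L^\infty}+\|\rho^{2-\lambda}\cK W\|_{L^\infty}\le1.
\end{equation}
Note that $W_\eta$ and $\cK W$ lie in $L^2$. By \cite{BG}, for $r\le1$ there is a weak solution $Z_r\in L^2_yH^1_{0,\eta}$ of $\cK Z_r=\cK W$ in $\mathrm H_r$ that vanishes on $\{y=0,\eta>0\}$ and on $\{y=r^3,\eta<0\}$. Let $\beta=\min\{\lambda,2\}$. Comparison with $Cr^{\lambda-\beta}(r^\beta-|\eta|^\beta)$ gives $|Z_r|\le Cr^\lambda$.

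Suppose $|W-\pi_r|\le Mr^\lambda$ in $\mathrm H_r$ for some $\pi_r\in\operatorname{span}\{\phi_j:j<J\}$. Apply \eqref{EJ}, with $J+1$ in place of $J$, to the absorbing solution $W-Z_r-\pi_r$. For $\tau\in(0,1)$ we find $\pi_{\tau r}$ in the same span with
\[
|W-\pi_{\tau r}|\le Cr^\lambda+C\tau^{3J+1/2}(M+C)r^\lambda\quad\text{in }\mathrm H_{\tau r}.
\]
Since $3J+\frac12>\lambda$, the right side is at most $M(\tau r)^\lambda$ if we fix first $\tau$ small and then $M$ large. The coefficient of $\phi_j$ changes by $O(r^{\lambda-3j-1/2})$. Iterating from $\pi_1=0$ gives $|W-\sum_{j<J}c_j\phi_j|\le C\rho^\lambda$ with $|c_j|\le C$.

The $c_j$ are unique, hence independent of $\lambda$ and linear in $W$, and they are bounded in the norm \eqref{nrm}. The map $\xi\mapsto W(\xi,\cdot)$ is smooth in that norm, so the $c_j(\xi)$ are smooth. Since $\lambda$ can be taken arbitrarily close to $\mu$, \eqref{interp} finishes the proof.
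\end{proof}

\subsection{Expansions at the grazing set}
Let $\cM$ and $\cN$ be the spaces of functions $p\phi+qy\phi_\eta$ and $p\phi+q\phi_\eta$ with $p,q\in C^\infty(\cU)$. Then
\begin{equation}\label{closed}
\cL\cM\subset\cN.
\end{equation}
Indeed, by \eqref{ident} the operators $\cK$ and $\partial_\eta$ map $\cM$ to $\cN$, and $y\partial_\eta$ preserves $\cN$. Derivatives in $\xi$ preserve both spaces. Finally, $\mathcal F$ maps $\cM$ to elements of $\cA^\infty$ supported in $\{\eta\le0\}$, and these are smooth multiples of $\phi$.

By Taylor's formula, each element of $\cN$ has an asymptotic series whose $k$-th term is a smooth function of $\xi$ with values in $\cN_k$. The remainder after the terms of index below $k$ lies in $\cA^{k+1/2}$.

\begin{proposition}\label{graze}
There is $f^\sharp\in\cM$ with $f-f^\sharp\in\cA^\infty$.
\end{proposition}
\begin{proof}
We construct smooth functions $F_k$ of $\xi$, with values in $\cM_k$, such that
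\[
R_k:=f-\sum_{i<k}F_i\in\cA^{k+1/2}.
\]
By Lemma \ref{conormal} and \eqref{gain}, $\cK f\in\cA^{\alpha_0-1}$. Lemma \ref{inhom} with $\mu=1+\alpha_0$ gives $f\in\cA^{1/2}$. This is the case $k=0$.

Assume the claim for $k$. Since $\cL f=0$, \eqref{closed} shows that $\cL R_k\in\cN\cap\cA^{k-3/2}$. So the terms of index below $k-2$ in its series vanish. By Lemma \ref{oned}, the term of index $k-2$ equals $\cK F$ for some smooth $F$ with values in $\cM_k$. By \eqref{gain},
\[
\cK(R_k-F)=(\cL R_k-\cK F)-(\cL-\cK)R_k\in\cA^{k-1/2}.
\]
Lemma \ref{inhom} gives $R_k-F-\sum_{3j\le k}c_j\phi_j\in\cA^{k+3/2}$. The $c_j$ with $3j<k$ vanish, because $R_k-F\in\cA^{k+1/2}$. So we may take $F_k=F+c_{k/3}\phi_{k/3}$, omitting the last term if $3\nmid k$.

Borel's lemma provides smooth $p,q$ such that $f^\sharp=p\phi+qy\phi_\eta$ has the series $\sum F_k$. The cut-offs in Borel's construction can be chosen from the bounds on the coefficients alone. Hence the $C^k$ norms of $p$ and $q$ are bounded independently of $f$.
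\end{proof}

\subsection{The remainder in the incoming layer}
Flatness of $f-f^\sharp$ on $\gamma_0$ does not yet control $(f-f^\sharp)/\phi$ in $\cR_-$. The next result closes this gap.

\begin{proposition}\label{exact}
Let $s<s_0$. In $\cU_s$ we have $f=(p+q\Theta)\phi$, where $p,q$ are smooth with bounds independent of $f$. Moreover, $\partial_\eta(f/\Phi)=0$ on $\gamma_-\cap\cU_s$.
\end{proposition}
\begin{proof}
\textbf{Step 1. Transport equations on $\gamma_-$.} We have $\cL f^\sharp=\cL(f^\sharp-f)\in\cN\cap\cA^\infty$. Write it as $\tilde p\phi+\tilde q\phi_\eta$. The independence of $\phi$ and $\phi_\eta$ over the polynomials forces $\tilde p,\tilde q\in\cA^\infty$. Thus
\[
E:=y\Phi^{-1}\cL f^\sharp=(y\tilde p+\Theta\tilde q)\,\phi/\Phi\in\cA^\infty.
\]
Let $\mathcal S$ be the space of smooth functions of $(\xi,\eta)$ that vanish for $\eta\le0$. For $\psi_j\in\mathcal S$, the function $y\cD(y^j\psi_j)$ lies in $\cA^\infty$. By \eqref{theta} and \eqref{conj}, its Taylor series in $y$ on $\gamma_-$ begins with
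\[
y^j\big(j\eta\psi_j+\tfrac23\eta^2\partial_\eta\psi_j\big).
\]
The bracket equals a given $e_j\in\mathcal S$ if
\[
\psi_j(\xi,\eta)=\frac3{2\eta}\int_0^1\sigma^{3j/2-2}e_j(\xi,\sigma\eta)\,d\sigma,
\]
and this function belongs to $\mathcal S$. The Taylor coefficients on $\gamma_-$ of an element of $\cA^\infty$, extended by zero, also belong to $\mathcal S$. So we can choose $\psi_0,\psi_1,\dots$ successively to cancel the Taylor series of $E$.

Borel's lemma, again with uniform bounds, gives a smooth $\psi\sim\sum y^j\psi_j$ that vanishes for $\eta\le0$. Put
\[
R=f-f^\sharp-\psi\Phi,\qquad u=R/\Phi.
\]
Then $R\in\cA^\infty$. On $\{\eta\ge0\}$, the function $\cD u=-y^{-1}(E+y\cD\psi)$ is smooth and flat at $y=0$. By Proposition \ref{hopf}, $u$ is bounded in $\cU_{s_0}$. On $\{\eta^3\le y\}$ we have $\Phi\ge c\rho^{1/2}$, so all derivatives of $u$ are $O(\rho^N)$ there for every $N$.

\textbf{Step 2. Decay of $u$.} We claim that $|u|\le Cy^a$ in $\cU_s\cap\{\eta\ge0\}$ for all $s<s_0$ and all $a\in\{0,\frac12,1,\dots\}$. This holds for $a=0$. Assume it for $a$, and let $s<s'<s_0$.

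Choose a smooth $\omega=\omega_1(\xi)+\omega_2(\eta)\ge0$ with $\omega_2'\ge0$, such that $\omega=0$ on $\cU_s$ and $\omega\ge1$ where $|\xi|=s'$ or $\eta=s'$. Put
\[
\Psi=y^a\omega+y^{a+1/2},\qquad G=\{|\xi|<s',\ \eta<s',\ 0<y<\min(\eta^3,y_0)\}.
\]
In $G$ we have $\Theta\le0$ and $\eta>y^{1/3}$. So for small $y_0$, \eqref{conj} gives
\[
\cD\Psi\ge\tfrac12y^{a-1/6}-Cy^a\ge y^a\quad\text{in }G.
\]
For large $M$, it follows that $\cL(\pm R-M\Psi\Phi)<0$ in $G$. Hence $\pm R-M\Psi\Phi$ has no interior maximum. It is continuous on $\overline G$ and vanishes where $y=0$. On the rest of $\partial G$ it is nonpositive for large $M$. This follows from the induction hypothesis where $\omega\ge1$, from Step 1 where $y=\eta^3$, and from boundedness where $y=y_0$. Therefore $|u|\le M\Psi$ in $G$, which proves the claim for $a+\frac12$.

\textbf{Step 3. Derivatives of $u$.} By \eqref{ident} and the homogeneity of $\Theta$, the derivatives of $\log\Phi$ of order $k\ge1$ are $O(y^{-k-1})$. Let $z\in\cU_s$ with $y\le\eta^3$ and $y$ small. The cylinder $Q_{y^2}(z)$ lies in $\{y>0,\eta>0\}$, and on it $\Phi$ is comparable to $\Phi(z)$. By Steps 1 and 2, the function $R$ and all derivatives of $LR=\kappa\Phi\,\cD u$ are $O(y^N\Phi(z))$ on this cylinder, for every $N$. The rescaled estimate (K4) loses only a fixed power of $y$ at each order. So all derivatives of $R$ at $z$ are $O(y^N\Phi(z))$, and all derivatives of $u$ are $O(y^N)$.

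Thus $u\in C^\infty(\cU_s)$, and $f=f^\sharp+(\psi+u)\Phi$ has the asserted form. For the last claim, evaluate $y\cD(f/\Phi)=0$ on $\gamma_-$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
Undo the rescaling and the flattening, and take $\rho_1$ small. Part (i) is Proposition \ref{exact}. Part (ii) follows from Proposition \ref{hopf} and \eqref{ref}. Hence
\[
\frac{f_1}{f_2}=\frac{p_1+q_1\Theta(d,\eta)}{p_2+q_2\Theta(d,\eta)},
\]
and the denominator is at least $c_0/C$. Since $\Theta$ is smooth away from the origin and tends to $0$ there, the smoothness claims in (iii) follow.

By the product and quotient rules for \eqref{norm}, it remains to show that $\Theta(d,\eta)\in C^{1,1}(H_{\rho_1})$ in the original variables. Let $r=\operatorname{dist}(z,z_0)$, and let the subscript $0$ denote values at $z_0$. Since $v\cdot\nabla d=\kappa\eta$,
\[
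|d-d_0|\le C(\rho_0r^2+r^3),\qquad\eta-\eta_0=\nabla_v\eta(z_0)\cdot(v-v_0)+O(r^2).
\]
By homogeneity, $|\Theta|\le C\rho^2$, $|\Theta_\eta|\le C\rho$, $|\Theta_{\eta\eta}|\le C$ and $|\Theta_y|\le C/\rho$. If $r\le c\rho_0$ with $c$ small, Taylor's formula gives
\[
\big|\Theta(d,\eta)-\Theta(d_0,\eta_0)-\Theta_\eta(d_0,\eta_0)\nabla_v\eta(z_0)\cdot(v-v_0)\big|\le Cr^2.
\]
If $r>c\rho_0$, each of the three terms on the left is $O(r^2)$.
\end{proof}

\subsection{Sharpness}
The optimality of the exponent was shown in \cite{KWb}. In terms of $\Theta$ it takes the following form.

\begin{example}
Let $A=I$, $B=0$, $f_2=\phi(x_n,v_n)$ and $f_1=(t+\frac25v_n^2+\frac65\Theta)\phi$. By \eqref{ident}, both are absorbing solutions. By \eqref{theta}, on $\{x_n=0\}$ the function $\partial_{v_n}^2(f_1/f_2)$ jumps at $v_n=0$.
\end{example}

The second example shows that a $C^{1,1}$ estimate in $\cR_-$ requires more of $A$ than the estimate outside $\cR_-$.

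\begin{example}\label{ex2}
Let $n=2$, $\Omega=\{x_2>0\}$, $B=0$ and $\beta\in(0,1)$. For large $k$ define
\[
\sigma_k=1+k^{-2-\beta}\sin(kv_1),\qquad\eta_k=v_2\sigma_k,\qquad A_k=(\sigma_k|\nabla\eta_k|^2)^{-1}I\quad\text{for }|v|\le3,
\]
and interpolate to $A_k=I$ for $|v|\ge4$. The $A_k$ are smooth, bounded in $C^{2,\beta}$, and converge uniformly to $I$.

Let $\nu_k(v)$ be the image of $v_1$ under the flow of $-b_k$ at time $v_2^2/2$, where $b_k=\sigma_k'/\sigma_k$. Then $(\nu_k,\eta_k)$ has the properties in Lemma \ref{eik}. We have $|b_k|\le Ck^{-1-\beta}$, $|b_k'|\le Ck^{-\beta}$ and $b_k''=-k^{1-\beta}(\cos(kv_1)+o(1))$. So these coordinates tend to the identity in $C^1$, and $s_0$ can be taken independent of $k$. Differentiating the flow twice gives
\begin{equation}\label{blow}
\partial_{v_1}^2\nu_k(0,v_2)=\tfrac12v_2^2\,k^{1-\beta}(1+o(1)).
\end{equation}

Take a cut-off $\chi$ that equals $1$ on $Q_2$ and is independent of $v_2$ near $v_2=0$. Put $F_1=(\partial_t+v\cdot\nabla_x-\Delta_v)(\chi v_1\phi)$ and $F_2=|F_1|$. These functions are bounded and vanish in $H_2$. Let $f_{i,k}$ solve (K5) with matrix $A_k$, source $F_i$ and zero initial data, in a large domain whose boundary is flat near $\operatorname{supp}\chi$.

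The $f_{i,k}$ are uniformly bounded absorbing solutions in $H_2$, and $f_{2,k}\ge|f_{1,k}|$. By the energy estimate and (K3), they converge locally uniformly there to solutions $f_1=v_1\phi$ and $f_2\ge|f_1|$. By (K2), $f_2>0$ in $H_2$, so the values $c_0$ stay bounded below.

Suppose that $u_k=f_{1,k}/f_{2,k}$ were bounded in $C^{1,1}(H_{\rho_1})$ for some fixed $\rho_1$. By Propositions \ref{hopf} and \ref{exact},
\[
u_k(0,0,v)=g_k(\nu_k(v))\quad\text{for small }|v|\text{ with }v_2\ge0,
\]
where $g_k(v_1)=u_k(0,0,v_1,0)$. The $g_k''$ would be bounded. So the $g_k$ would converge in $C^1$ to the trace of $v_1\phi/f_2$, whose derivative at $0$ is positive by Theorem \ref{rough}. Then \eqref{blow} gives $\partial_{v_1}^2u_k(0,0,0,v_2)\to\infty$ for fixed small $v_2>0$, a contradiction.
\end{example}

\end{document}
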